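\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Elim}{\operatorname{Elim}}
\newcommand{\init}{\operatorname{init}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bA}{{\boldsymbol{\mathcal{A}}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\bw}{{\boldsymbol{w}}}
\newcommand{\brho}{{\boldsymbol{\rho}}}
\newcommand{\bomega}{{\boldsymbol{\omega}}}

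\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A short proof of the Canny-Emiris formula]{A short proof of the
Canny-Emiris formula for the sparse resultant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of D'Andrea, Jeronimo and Sombra that
expresses the sparse resultant of an arbitrary family of supports as the
determinant of the Canny-Emiris matrix of an admissible mixed subdivision,
divided by its nonmixed principal minor.

The proof compares this quotient with those obtained by reordering the
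supports. It needs neither a formula for the initial parts of the resultant
nor a descent to smaller systems. From the theory of sparse resultants it
takes only the definition and the partial degrees.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Macaulay showed in \cite{Mac02} that the resultant of $n+1$ homogeneous
polynomials in $n+1$ variables is a ratio of two determinants: that of a
matrix whose rows are monomial multiples of the polynomials, and that of a
principal submatrix. For Laurent polynomials with prescribed supports, Canny
and Emiris built a similar pair of matrices from a mixed subdivision of the
sum of the Newton polytopes \cite{CE93,CE00}. They conjectured that for a
suitable subdivision the ratio is again the resultant
\cite[Conjecture 13.1]{CE00}. Sturmfels widened their construction from
affine to convex piecewise affine liftings \cite{Stu94}, and D'Andrea found
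quotient formulae for a different family of matrices, defined recursively
\cite{DA02}.

The conjecture was settled by D'Andrea, Jeronimo and Sombra, who proved the
formula for every family of supports and every admissible mixed subdivision
\cite{DJS23}. They descend along a chain of subdivisions and establish the
formula for the restriction of the data to each cell. The descent is driven
by a product formula for the initial parts of the resultant of an arbitrary
family of supports, which they deduce from the Poisson and hidden variable
formulae of \cite{DS15} in one more dimension. Later, D'Andrea and Jeronimo
used Koszul complexes on toric varieties to show that the resultant divides
all Canny-Emiris determinants, which simplifies the divisibility step of that
approach \cite[Theorem 1.11]{DJ24}. The recent survey \cite[\S3]{CEK26} also
presents the proof through the descent and the product formula. Our purpose
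is to prove the same theorem without either of them.

\medskip
To be more precise, let $M$ be a lattice of rank $n$ and
$\bA=(\cA_0,\dots,\cA_n)$ a family of nonempty finite subsets of $M$, with
convex hulls $\Delta_0,\dots,\Delta_n$. The sparse resultant $\Res_\bA$ is a
polynomial in $n+1$ sets of variables $\bu_0,\dots,\bu_n$, the coefficients
of the general Laurent polynomials with these supports. Lifting the supports
gives convex piecewise affine functions $\brho=(\rho_0,\dots,\rho_n)$ on the
$\Delta_i$'s and a mixed subdivision $S(\rho)$ of their sum. When this
subdivision is tight, a generic translation of it determines the Canny-Emiris
matrix $\cH_{\bA,\brho}$ and its nonmixed principal submatrix
$\cE_{\bA,\brho}$ (\S\ref{sec:construction}). The result to be proved is the
following, with admissibility as in Definition~\ref{def:admissible}.

\begin{theorem}[{\cite[Theorem 1.3]{DJS23}}]\label{thm:intro}
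For every family of supports $\bA$ and every admissible mixed subdivision
$S(\rho)$,
\[
\Res_\bA=\pm\frac{\det(\cH_{\bA,\brho})}{\det(\cE_{\bA,\brho})}.
\]
\end{theorem}

The argument runs as follows. For $k=0,\dots,n$ let $R_k$ be the ratio of
determinants obtained from the same subdivision after moving the $k$-th
support to the front of the list. Thus $R_0$ is the ratio in the theorem. We
do not claim that the other $R_k$'s are equal to the resultant, but only that
\begin{itemize}
\item[(A)] $R_k/\Res_\bA$ does not involve $\bu_k$
(Proposition~\ref{prop:div}),
\item[(B)] $R_0$ and $R_k$ have the same initial part for a weight
$\bomega_k$ that is zero on $\bu_k,\dots,\bu_n$
(Proposition~\ref{prop:compare}).
\end{itemize}
If $Q=R_0/\Res_\bA$ does not involve $\bu_0,\dots,\bu_{k-1}$, then by (B)
\[
Q=\init_{\bomega_k}(Q)=\init_{\bomega_k}(R_k/\Res_\bA),
\]
and by (A) it does not involve $\bu_k$ either. So $Q$ is a constant, which is
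$\pm1$ by Gauss' lemma. The initial part of the resultant never has to be
computed.

The new ingredients are the comparison (B) and this induction. The matrices
attached to the $n+1$ orderings were already used by Canny and Emiris to
obtain the resultant as a greatest common divisor \cite[\S7]{CE00}. The idea
of degenerating variables on which a quotient does not depend is Macaulay's,
and it also underlies \cite{DA02,DJS23}. Property (A) and the block
degeneration of the matrices (Proposition~\ref{prop:init}) are known, and we
indicate their sources where they appear. We prove both in full, so that no
result of \cite{DJS23} or \cite{DJ24} is assumed. Apart from textbook
material, the proof of Theorem~\ref{thm:intro} quotes only the formula
\eqref{eq:degree} for the partial degrees of the resultant.

\medskip
Sections \ref{sec:polyhedral} and \ref{sec:resultants} fix the notation for
mixed subdivisions and for resultants, and each contains one lemma. The
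theorem is proved in \S\ref{sec:matrices}. In \S\ref{sec:affine} we check
that admissible subdivisions given by linear functions exist, so that the
original conjecture also follows from the present text.

\section{Polyhedral geometry}\label{sec:polyhedral}

\subsection{Mixed subdivisions}

Let $M$ be a lattice of rank $n$ with dual $N$, and put $M_\R=M\otimes\R$ and
$N_\R=N\otimes\R$. We take $n\ge1$, since for $n=0$ both sides of the formula
in Theorem~\ref{thm:intro} reduce to the only variable. A vector $v\in N_\R$
is viewed as the linear function $x\mapsto\langle v,x\rangle$ on $M_\R$.

Given a convex piecewise affine function $\psi$ on a polytope of $M_\R$, let
$\Gamma(\psi,v)$ be the set where $\psi+v$ attains its minimum. As $v$
varies, these sets are the cells of a polyhedral subdivision $S(\psi)$ of the
polytope. A cell of dimension $n$, or \emph{$n$-cell}, determines its vector
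$v$, because $-v$ is the slope of $\psi$ on it.

Let $\Delta_0,\dots,\Delta_n$ be polytopes of $M_\R$ with sum $\Delta$. For a
family of convex piecewise affine functions $\phi_i\colon\Delta_i\to\R$, the
same letter without the index $i$ stands for their \emph{inf-convolution}
\[
\phi(x)=\min\Big\{\sum_i\phi_i(x_i)\ \Big|\ x_i\in\Delta_i,\
\sum_i x_i=x\Big\},\qquad x\in\Delta,
\]
and $S(\phi)$ is called a \emph{mixed subdivision} of $\Delta$. The
\emph{components} of an $n$-cell $D=\Gamma(\phi,v)$ are the cells
$D_i=\Gamma(\phi_i,v)$. One can minimize $\sum_i(\phi_i+v)(x_i)$ either term
by term, or first with $\sum_i x_i$ fixed. Comparing the two ways gives
\begin{equation}\label{eq:components}
D=\sum_i D_i\qquad\text{and}\qquad
\phi\Big(\sum_i x_i\Big)=\sum_i\phi_i(x_i)\quad
\text{if $x_i\in D_i$ for all $i$.}
\end{equation}

For two mixed subdivisions we write $S(\phi)\preceq S(\rho)$ if each $n$-cell
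$C$ of $S(\rho)$ lies in an $n$-cell $D$ of $S(\phi)$, necessarily unique,
and $C_i\subset D_i$ for all $i$.

The inequality below is that of \cite[Lemma 4.11]{DJS23}, which extends
\cite[Lemma 4.5]{CE00}.

\begin{lemma}\label{lem:convex}
Suppose that $S(\phi)\preceq S(\rho)$, and let $C\subset D$ be $n$-cells of
$S(\rho)$ and $S(\phi)$ respectively, with $C_i=\{a\}$ for some $i$. Let $x$
be an interior point of $C$, let $a'\in\Delta_i$ and put $x'=x-a+a'$. Then
$x'\in\Delta$ and
\begin{equation}\label{eq:convex}
\phi(x')-\phi(x)\le\phi_i(a')-\phi_i(a).
\end{equation}
If $a'\in D_i$, then equality holds and $x'\in D$. If $a'\notin D_i$ and $x'$
is interior to an $n$-cell of $S(\phi)$, then the inequality is strict.
\end{lemma}

\begin{proof}
Write $x=a+\sum_{j\ne i}x_j$ with $x_j\in C_j\subset D_j$. Then
$x'=a'+\sum_{j\ne i}x_j$ lies in $\Delta$, and
\[
\phi(x)=\phi_i(a)+\sum_{j\ne i}\phi_j(x_j),\qquad
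\phi(x')\le\phi_i(a')+\sum_{j\ne i}\phi_j(x_j)
\]
by \eqref{eq:components} and the definition of $\phi$. This gives
\eqref{eq:convex}. The claim for $a'\in D_i$ follows by applying
\eqref{eq:components} also to $x'$.

Suppose now that equality holds and that $x'$ is interior to an $n$-cell $D'$
of $S(\phi)$. As \eqref{eq:convex} is valid at all interior points of $C$,
the function $y\mapsto\phi(y-a+a')-\phi(y)$ has a local maximum at $x$. It is
affine near $x$, so $\phi$ has the same slope $-v$ on $D$ and on $D'$, and
$D'=D=\Gamma(\phi,v)$. Therefore
$\phi_i(a')-\phi_i(a)=\phi(x')-\phi(x)=-\langle v,a'-a\rangle$. Thus
$\phi_i+v$ has the same value at $a'$ as at $a\in D_i$, whence $a'\in D_i$.
\end{proof}

\subsection{Mixed cells and mixed volumes}

A mixed subdivision $S(\rho)$ is \emph{tight} if $\sum_i\dim(C_i)=n$ for each
of its $n$-cells $C$. In that case the set
\[
I(C)=\{i\mid C_i\text{ is a point}\}
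\]
is nonempty. The cell is \emph{$k$-mixed} if $I(C)=\{k\}$, and then its other
components are segments in independent directions.

Let $\vol$ be the volume on $M_\R$ for which $M$ has covolume $1$. The mixed
volume $\MV(P_1,\dots,P_n)$ of $n$ polytopes is the coefficient of
$\lambda_1\cdots\lambda_n$ in $\vol(\sum_i\lambda_iP_i)$. It is monotone
under inclusion, it vanishes if some $P_i$ is a point, and for segments it is
the volume of their sum \cite[Chapter IV]{Ewa96}. Put
$m_k=\MV((\Delta_j)_{j\ne k})$. For a tight $S(\rho)$ one has the well-known
formula \cite[Theorem 2.4]{HS95}
\begin{equation}\label{eq:mv}
m_k=\sum_{C\ k\text{-mixed}}\vol(C).
\end{equation}
Indeed, dilating the graph of each $\rho_i$ by $\lambda_i>0$ subdivides
$\sum_i\lambda_i\Delta_i$ into the cells $\sum_i\lambda_iC_i$, of volume
$\vol(C)\prod_i\lambda_i^{\dim(C_i)}$, and it remains to take the coefficient
of $\prod_{j\ne k}\lambda_j$.

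\section{Sparse resultants}\label{sec:resultants}

\subsection{Definition and degrees}

Let $\T_M=\Hom(M,\C^\times)$, and write $\chi^a$ for the character of this
torus given by $a\in M$. Let $\bA=(\cA_0,\dots,\cA_n)$ be a family of
nonempty finite subsets of $M$, and from now on let
$\Delta_i=\conv(\cA_i)$. Introduce variables $\bu_i=(u_{i,a})_{a\in\cA_i}$
and $\bu=(\bu_0,\dots,\bu_n)$, and put
\[
F_i=\sum_{a\in\cA_i}u_{i,a}\,\chi^a,\qquad i=0,\dots,n.
\]
The common zeros of the $F_i$'s in $\T_M\times\prod_i\C^{\cA_i}$ form a
vector bundle over $\T_M$, and so an irreducible variety, defined over $\Q$.
Suppose that its projection to $\prod_i\C^{\cA_i}$ is dense in a
hypersurface, and let $d$ be the degree of the projection onto its image. The
\emph{sparse eliminant} $\Elim_\bA$ is the irreducible equation in $\Z[\bu]$
of that hypersurface, and the \emph{sparse resultant} is
$\Res_\bA=\Elim_\bA^{\,d}$. If the projection has larger codimension, both
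are equal to $1$. They are defined up to sign \cite{Est10,DS15}.

Thus $\Res_\bA$ is a primitive polynomial. If it is not constant, it is a
power of a polynomial irreducible over $\C$, and it vanishes at every system
with a common zero in $\T_M$. Its partial degrees are
\cite[Proposition 3.4]{DS15}
\begin{equation}\label{eq:degree}
\deg_{\bu_k}(\Res_\bA)=m_k,\qquad k=0,\dots,n.
\end{equation}
In \cite{DS15,DJS23} the coefficient spaces are projectivized. Passing to
affine cones gives the same polynomial, and for a one-point support
$\cA_i=\{a\}$ it gives the value $\pm u_{i,a}^{m_i}$ used there.

\begin{lemma}\label{lem:point}
If $\Res_\bA$ involves $\bu_i$ and no other set of variables, then $\cA_i$ is
a single point.
\end{lemma}

\begin{proof}
Otherwise, a Laurent polynomial $f_i$ with support exactly $\cA_i$ is not a
unit, so it has a zero in $\T_M$. Taking $f_j=0$ for $j\ne i$, we see that
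the nonzero polynomial $\Res_\bA\in\Z[\bu_i]$ vanishes on
$(\C^\times)^{\cA_i}$, which is absurd.
\end{proof}

\subsection{Initial parts}

A vector $\bomega=(\omega_{i,a})\in\prod_i\R^{\cA_i}$ assigns a weight to
each variable, and so to each monomial. The \emph{initial part}
$\init_\bomega(P)$ of a nonzero polynomial $P$ is the sum of its terms of
least weight. This operation is multiplicative, and hence extends to an
endomorphism of the group $\Q(\bu)^\times$. It has two evident properties:
\begin{itemize}
\item[(I1)] if $Q$ only involves variables of weight zero, then
$\init_\bomega(Q)=Q$,
\item[(I2)] if $Q$ does not involve $\bu_k$, then neither does
$\init_\bomega(Q)$.
\end{itemize}

\section{Canny-Emiris matrices}\label{sec:matrices}

\subsection{Construction}\label{sec:construction}

For each $i$ let $\rho_i\colon\Delta_i\to\R$ be a convex piecewise affine
function obtained by lifting $\cA_i$, which means that the vertices of
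$S(\rho_i)$ belong to $\cA_i$. Assume that $S(\rho)$ is tight. Fix a
\emph{generic} $\delta\in M_\R$, that is, one for which each point $b$ of
\[
\cB=(\Delta+\delta)\cap M
\]
is interior to $C+\delta$ for some $n$-cell $C$ of $S(\rho)$. We call $C$ the
\emph{cell of $b$} and put $I(b)=I(C)$. The point $b$ is \emph{mixed} if
$I(b)$ has only one element, and $\cM_k$ denotes the set of points with
$I(b)=\{k\}$.

\begin{definition}\label{def:matrices}
Let $k\in\{0,\dots,n\}$. For $b\in\cB$ with cell $C$ put
\[
i_k(b)=\begin{cases}
\text{the element of }I(b)&\text{if $b$ is mixed,}\\
\max(I(b)\setminus\{k\})&\text{otherwise,}
\end{cases}
\]
and let $a_k(b)\in\cA_{i_k(b)}$ be the only point of $C_{i_k(b)}$. We denote
by $\cH_k$ the $\cB\times\cB$ matrix whose $(b,b')$-entry is the coefficient
of $\chi^{b'}$ in $\chi^{b-a_k(b)}F_{i_k(b)}$, and by $\cE_k$ its principal
submatrix on the nonmixed points.
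\end{definition}

By Lemma~\ref{lem:convex} with $\phi=\rho$, all the exponents of
$\chi^{b-a_k(b)}F_{i_k(b)}$ lie in $\cB$, so the row of $b$ records this
Laurent polynomial entirely. Its diagonal entry is $u_{i_k(b),a_k(b)}$.

Since $i_0(b)=\max I(b)$ for all $b$, the matrices in
Theorem~\ref{thm:intro} are
\[
\cH_{\bA,\brho}=\cH_0\qquad\text{and}\qquad\cE_{\bA,\brho}=\cE_0.
\]
In general, $\cH_k$ is the Canny-Emiris matrix for the supports listed in the
order $k,0,\dots,k-1,k+1,\dots,n$. The rows of $\cH_k$ that involve $\bu_k$
are exactly those indexed by $\cM_k$.

\subsection{Restriction to cells and initial parts}

Let $S(\phi)\preceq S(\rho)$. For an $n$-cell $D$ of $S(\phi)$ put
\[
\bA_D=(\cA_0\cap D_0,\dots,\cA_n\cap D_n)\qquad\text{and}\qquad
\cB_D=\cB\cap(D+\delta).
\]
The set $\cB_D$ consists of the points whose cell lies in $D$, so these sets
partition $\cB$. Let $\cH_{k,D}$ be the principal submatrix of $\cH_k$ on
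$\cB_D$, with $u_{i,a}$ replaced by $0$ whenever $a\notin D_i$. Let
$\cE_{k,D}$ be its principal submatrix on the nonmixed points.

\begin{remark}\label{rem:restricted}
The $n$-cells $C=\Gamma(\rho,v)$ contained in $D$ cover $D$, and they satisfy
$\Gamma(\rho_i|_{D_i},v)=C_i$ because $C_i\subset D_i$. They are therefore
the $n$-cells of the mixed subdivision of $D$ given by
$\brho_D=(\rho_i|_{D_i})_i$, with the same components. Hence $\cH_{0,D}$ and
$\cE_{0,D}$ are the matrices $\cH_{\bA_D,\brho_D}$ and
$\cE_{\bA_D,\brho_D}$ of \cite{DJS23}.
\end{remark}

We write $\cH[\cC]$ for the principal submatrix of a matrix $\cH$ on a set of
indices $\cC$. The next statement corresponds to \cite[Theorem 4.10 and
Proposition 4.13]{DJS23}. It is proved by the same rescaling, which goes back
to \cite{CE93,Stu94,CE00}.

\begin{proposition}\label{prop:init}
Let $k\in\{0,\dots,n\}$ and $\bomega=(\phi_i(a))_{i,a}$. Every principal
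minor of $\cH_k$ or of $\cH_{k,D}$ has a coefficient equal to $1$, and so is
nonzero and primitive. Moreover, for all $\cC\subset\cB$,
\begin{equation}\label{eq:init}
\init_\bomega(\det\cH_k[\cC])=\prod_D\det\cH_{k,D}[\cC\cap\cB_D],
\end{equation}
where $D$ runs over the $n$-cells of $S(\phi)$.
\end{proposition}

\begin{proof}
In $\cH_k$ replace each $u_{i,a}$ by $t^{\phi_i(a)}u_{i,a}$. Then multiply
the row of each $b$ by $t^{\phi(b-\delta)-\phi_{i_k(b)}(a_k(b))}$ and the
column of each $b'$ by $t^{-\phi(b'-\delta)}$. Let $b\in\cB_D$, $i=i_k(b)$
and $a=a_k(b)$. The entry $u_{i,a'}$ of the row of $b$ sits in the column of
$b'=b-a+a'$, and it has been multiplied by $t^e$ with
\[
e=\phi_i(a')-\phi_i(a)-\phi(b'-\delta)+\phi(b-\delta).
\]
Apply Lemma~\ref{lem:convex} with $x=b-\delta$, noting that $b'-\delta$ is
interior to an $n$-cell of $S(\phi)$. It shows that $e=0$ and $b'\in\cB_D$ if
$a'\in D_i$, and that $e>0$ otherwise. So, as $t\to0^+$, the rescaled matrix
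tends to the block diagonal matrix with blocks $\cH_{k,D}$. In a principal
minor the factors $t^{\pm\phi(b-\delta)}$ cancel. Hence all the terms of
$\det\cH_k[\cC]$ have weight at least
$\sum_{b\in\cC}\phi_{i_k(b)}(a_k(b))$, and those of exactly this weight add
up to the right-hand side of \eqref{eq:init}.

In the particular case $\phi=\rho$ the blocks are diagonal. It follows that
the monomial $\prod_{b\in\cC}u_{i_k(b),a_k(b)}$ has coefficient $1$ in
$\det\cH_k[\cC]$. For general $\phi$ and $\cC\subset\cB_D$, this term
survives in $\det\cH_{k,D}[\cC]$ because $a_k(b)\in D_{i_k(b)}$. This proves
the first claim. In particular the right-hand side of \eqref{eq:init} is
nonzero, and so it is the initial part.
\end{proof}

We may thus define the nonzero rational functions
\[
R_k=\frac{\det\cH_k}{\det\cE_k}\qquad\text{and}\qquad
R_{k,D}=\frac{\det\cH_{k,D}}{\det\cE_{k,D}},
\]
and \eqref{eq:init} gives
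\begin{equation}\label{eq:initR}
\init_\bomega(R_k)=\prod_D R_{k,D}.
\end{equation}

\subsection{Divisibility}

Here we prove property (A). It is due to Canny and Emiris in the classical
setting, and in general it corresponds to \cite[Corollary 4.19]{DJS23}.

\begin{proposition}\label{prop:div}
For each $k$, the quotient $R_k/\Res_\bA$ does not involve $\bu_k$.
\end{proposition}

To account for the exponent in $\Res_\bA=\Elim_\bA^{\,d}$ we use a weak form
of the theorem on mixed monomial bases of \cite{PS96,ER94}. We obtain it
directly from the deformation of Huber and Sturmfels \cite{HS95}.

\begin{lemma}\label{lem:zeros}
The set $\cM_k$ has $m_k$ elements. Moreover, there is a nonempty subset
$U\subset\prod_{j\ne k}\C^{\cA_j}$, open in the Euclidean topology, such that
each system $(f_j)_{j\ne k}\in U$ has common zeros $p_1,\dots,p_{m_k}\in\T_M$
for which the matrix $(\chi^b(p_l))_{b\in\cM_k,\,l}$ is invertible.
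\end{lemma}

\begin{proof}
Let $C=\Gamma(\rho,v)$ be a $k$-mixed cell. Write $C_j=[a_j,a_j']$ for
$j\ne k$, and let $L\subset M$ be the sublattice generated by the vectors
$a_j'-a_j$. The parallelepiped $C+\delta$ has no lattice point on its
boundary. So $\cB_C$ is a set of representatives of $M/L$, a group of order
$\vol(C)$, and \eqref{eq:mv} gives $\#\cM_k=m_k$.

The common zeros of the binomials $\chi^{a_j}+\chi^{a_j'}$, $j\ne k$, are
simple and form a coset $Z_C$ of the subgroup $\Hom(M/L,\C^\times)$ of
$\T_M$. Up to nonzero factors in its rows, the matrix
$P_C=(\chi^b(\xi))_{b\in\cB_C,\,\xi\in Z_C}$ is the character table of $M/L$,
so it is invertible.

For $t>0$ and $j\ne k$ put $f_{j,t}=\sum_a t^{\rho_j(a)}\chi^a$, where $a$
runs over the vertices of $S(\rho_j)$. Define $t^v\in\T_M$ by
$\chi^a(t^v)=t^{\langle v,a\rangle}$. As $t\to0^+$, the Laurent polynomial
$\xi\mapsto t^{-\min(\rho_j+v)}f_{j,t}(t^v\xi)$ tends coefficientwise to
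$\chi^{a_j}+\chi^{a_j'}$. By the implicit function theorem, for small $t$
each $\xi\in Z_C$ gives a simple common zero $p_{C,\xi}=t^v\xi(t)$ of the
$f_{j,t}$'s, with $\xi(t)\to\xi$. For $b\in\cM_k$,
\[
t^{\rho(b-\delta)}\cdot\chi^b(p_{C,\xi})\cdot
t^{-\langle v,\delta\rangle-\min(\rho+v)}
=t^{(\rho+v)(b-\delta)-\min(\rho+v)}\,\chi^b(\xi(t)),
\]
which tends to $\chi^b(\xi)$ if $b\in\cB_C$ and to $0$ otherwise.

Now let $C$ run over all the $k$-mixed cells. After this rescaling of its
rows and columns, the $m_k\times m_k$ matrix $(\chi^b(p_{C,\xi}))$ tends to
the block diagonal matrix with blocks $P_C$. It is therefore invertible for
some small $t$. Simple zeros move continuously with the coefficients, so a
small neighborhood $U$ of the system $(f_{j,t})_{j\ne k}$ has the required
property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:div}]
The matrix $\cE_k$ does not involve $\bu_k$, so we have to show the same for
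$H/\Res_\bA$, where $H=\det\cH_k$. The polynomial $H$ is nonzero and
homogeneous in $\bu_k$ of degree $\#\cM_k=m_k$, which by \eqref{eq:degree} is
also the degree of $\Res_\bA$ in $\bu_k$. We may thus assume that $m_k>0$,
and it suffices to show that every irreducible factor $G\in\C[\bu]$ of $H$
that involves $\bu_k$ is a scalar multiple of $\Elim_\bA$.

Take $U$ as in Lemma~\ref{lem:zeros}, and shrink it so that the
specialization $\overline H\in\C[\bu_k]$ of $H$ at any point of $U$ is
nonzero. Fix such a point, with zeros $p_1,\dots,p_{m_k}$. Let $T$ be the
square matrix whose columns are the vectors $(\chi^b(p_l))_{b\in\cB}$,
followed by the standard basis vectors indexed by $\cB\setminus\cM_k$. It is
invertible by the lemma. After specialization, the $(b,l)$-entry of $\cH_kT$
is $\chi^{b-a_k(b)}(p_l)\,F_k(p_l)$ if $b\in\cM_k$, and $0$ otherwise. So
the $l$-th column is a multiple of the linear form $F_k(p_l)$, and comparing
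degrees gives
\[
\overline H=c\,\prod_{l=1}^{m_k}F_k(p_l)\qquad\text{with }c\in\C^\times.
\]
Consequently every zero of $H$ in $U\times\C^{\cA_k}$ is a system with a
common zero in $\T_M$, and so is a zero of $\Elim_\bA$.

The factor $G$ is homogeneous of positive degree in $\bu_k$, so the
irreducible hypersurface $G=0$ meets the open set $U\times\C^{\cA_k}$. The
intersection is Zariski dense in that hypersurface, and hence $G$ divides the
irreducible polynomial $\Elim_\bA$.
\end{proof}

\begin{remark}
If $\Res_\bA=\Elim_\bA$, as in the original conjecture, only the equality
$\#\cM_k=m_k$ in Lemma~\ref{lem:zeros} is needed. Indeed, a common zero $p$
of a system gives the vector $(\chi^b(p))_b$ in the kernel of the specialized
$\cH_k$. So $\Elim_\bA$ divides $H$, and the degrees in $\bu_k$ agree. This
is the argument of Canny and Emiris. It suffices in that case because we
never apply Proposition~\ref{prop:div} to the restricted families $\bA_D$.
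\end{remark}

\subsection{The quotient formula}

In view of Remark~\ref{rem:restricted}, the following is
\cite[Definition 4.22]{DJS23} written in our notation.

\begin{definition}\label{def:admissible}
We call $S(\rho)$ \emph{admissible} if there are mixed subdivisions
\[
S(\theta_0)\preceq\dots\preceq S(\theta_n)\preceq S(\rho)
\]
with the following properties. Each $\theta_k$ is the inf-convolution of
convex piecewise affine functions $\theta_{k,i}\colon\Delta_i\to\R$ with
$\theta_{k,i}=0$ for $i\ge k$, and for each $n$-cell $D$ of $S(\theta_k)$ at
least one of these conditions holds:
\begin{enumerate}
\item\label{cond:one} $\Res_{\bA_D}$ involves at most one of the sets of
variables $\bu_0,\dots,\bu_n$,
\item\label{cond:two} every $b\in\cB_D$ with $\max I(b)=k$ is mixed.
\end{enumerate}
\end{definition}

Fix such a chain and put $\bomega_k=(\theta_{k,i}(a))_{i,a}$. This weight is
zero on $\bu_k,\dots,\bu_n$. We can now prove property (B), which is the only
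place where the two conditions above are used.

\begin{proposition}\label{prop:compare}
For each $k$ we have $\init_{\bomega_k}(R_0)=\init_{\bomega_k}(R_k)$.
\end{proposition}

\begin{proof}
By \eqref{eq:initR} it is enough to check that $R_{0,D}=R_{k,D}$ for each
$n$-cell $D$ of $S(\theta_k)$.

The indices $i_0(b)$ and $i_k(b)$ differ only when $b$ is nonmixed and
$\max I(b)=k$. Under condition \eqref{cond:two} there is no such point in
$\cB_D$, so $\cH_{0,D}=\cH_{k,D}$ and the claim is clear.

Assume condition \eqref{cond:one}. Let $b\in\cB_D$ be a mixed point, with
cell $C$ and $I(b)=\{i\}$. For $j\ne i$ the endpoints of the segment $C_j$
lie in $\cA_j\cap D_j$. By \eqref{eq:degree} and monotonicity,
\[
\deg_{\bu_i}(\Res_{\bA_D})\ge\MV((C_j)_{j\ne i})=\vol(C)>0.
\]
Lemma~\ref{lem:point} now shows that $\cA_i\cap D_i$ is a single point $a$.
So in both $\cH_{0,D}$ and $\cH_{k,D}$, the only nonzero entry in the row of
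$b$ is the diagonal one, $u_{i,a}$. Expanding the two determinants along the
rows of all the mixed points, if there are any, we find that $R_{0,D}$ and
$R_{k,D}$ are both equal to the product of these diagonal entries.
\end{proof}

The next statement contains Theorem~\ref{thm:intro}, together with the
factorization of the denominator that accompanies it in
\cite[Theorem 4.27]{DJS23}.

\begin{theorem}\label{thm:main}
Let $S(\rho)$ be admissible, with a chain as in
Definition~\ref{def:admissible}. Then
\[
\Res_\bA=\pm\frac{\det(\cH_{\bA,\brho})}{\det(\cE_{\bA,\brho})}
\qquad\text{and}\qquad
\det(\cE_{\bA,\brho})=\prod_D\det(\cE_{\bA_D,\brho_D}),
\]
where $D$ runs over the $n$-cells of $S(\theta_1)$.
\end{theorem}

\begin{proof}
Put $Q=R_0/\Res_\bA$. Let $0\le k\le n$ and suppose that $Q$ involves none of
$\bu_0,\dots,\bu_{k-1}$, which is no condition when $k=0$. By (I1) and
Proposition~\ref{prop:compare},
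\[
Q=\init_{\bomega_k}(Q)
=\frac{\init_{\bomega_k}(R_0)}{\init_{\bomega_k}(\Res_\bA)}
=\init_{\bomega_k}\Big(\frac{R_k}{\Res_\bA}\Big).
\]
By Proposition~\ref{prop:div} and (I2), the last expression does not involve
$\bu_k$. By induction on $k$ we conclude that $Q\in\Q^\times$. The three
polynomials in the identity $\det\cH_0=Q\cdot\Res_\bA\cdot\det\cE_0$ are
primitive, so $Q=\pm1$ by Gauss' lemma.

Since $\cE_0$ does not involve $\bu_0$, (I1) and \eqref{eq:init} give
\[
\det\cE_0=\init_{\bomega_1}(\det\cE_0)=\prod_D\det\cE_{0,D},
\]
which is the second formula by Remark~\ref{rem:restricted}.
\end{proof}

\begin{remark}
The proof uses that $S(\theta_k)\preceq S(\rho)$ for each $k$, but not that
the $S(\theta_k)$'s refine one another. That requirement can therefore be
removed from the hypothesis of the theorem.
\end{remark}

\begin{example}
Take three general polynomials of degrees $1,2,2$ in two variables, with
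$\rho_0=x_1+x_2$, $\rho_1=2-x_1$, $\rho_2=2-x_2$ and
$\delta=(-\frac23,-\frac34)$, as in \cite[Example 5.14]{DJS23}. Then
$\cB=\{b\in\N^2\mid b_1+b_2\le3\}$ and $\cH_0$ is Macaulay's matrix. The
nonmixed points are $(2,0)$ and $(0,2)$, with $I(b)=\{0,1\}$ and $\{0,2\}$
respectively. So $\cH_1$ arises from $\cH_0$ by replacing the row $F_1$ with
$\chi^{(2,0)}F_0$.

For $\theta_{1,0}=\rho_0$, the line $x_1+x_2=4$ separates the two $2$-cells
of $S(\theta_1)$. The lower one satisfies condition \eqref{cond:one} and
contains the modified row, but it contributes $u_{0,(0,0)}^4$ to both sides
of the equality in Proposition~\ref{prop:compare}. The upper one satisfies
condition \eqref{cond:two}, and for both matrices its block is the Sylvester
matrix of the quadratic parts of $F_1$ and $F_2$.
\end{example}

\section{Linear liftings}\label{sec:affine}

To deduce the conjecture of Canny and Emiris, one needs an admissible
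subdivision given by affine functions. We use liftings of rapidly decreasing
size, as in \cite[Example 2.12 and Corollary 4.25]{DJS23}. Explicit families
of liftings are studied in \cite{ChE22}.

\begin{proposition}\label{prop:exists}
For every family $\bA$ there are linear functions $\rho_0,\dots,\rho_n$ such
that $S(\rho)$ is tight, and is admissible for every generic $\delta$.
\end{proposition}

\begin{proof}
For $\bw=(w_0,\dots,w_n)\in N_\R^{n+1}$ let $S(\bw)$ be the mixed subdivision
given by the functions $w_i|_{\Delta_i}$. The components of its $n$-cells are
faces of the $\Delta_i$'s. Given faces $G_i\subset\Delta_i$, consider the set
of those $\bw$ for which some $v$ satisfies
$G_i\subset\Gamma(w_i|_{\Delta_i},v)$ for all $i$. It is the projection of a
polyhedral cone, and so it is closed. There are finitely many such sets, so
each $\bw$ has a neighborhood that meets only those containing $\bw$. For
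$\bw'$ in this neighborhood we have $S(\bw)\preceq S(\bw')$.

Write $\bw^{(k)}=(w_0,\dots,w_{k-1},0,\dots,0)$. We can then choose
$w_0,\dots,w_{n-1}$ one after the other so that
$S(\bw^{(0)})\preceq\dots\preceq S(\bw^{(n)})$, and so that their $n^2$
coordinates in a basis of $N$ are linearly independent over $\Q$. Let
$\theta_k$ be given by $\bw^{(k)}$, and $\rho$ by $\bw^{(n)}$.

Let $D=\Gamma(\theta_k,v)$ be an $n$-cell. Let $L_j$ be the linear subspace
parallel to $D_j$ for $j<k$, and $L$ the one parallel to $D_k+\dots+D_n$.
These subspaces are rational, $v+w_j$ vanishes on $L_j$, and $v$ vanishes on
$L$. If rational vectors $x_j\in L_j$ have their sum in $L$, then
$\sum_j\langle w_j,x_j\rangle=-\langle v,\sum_jx_j\rangle=0$, which forces
all the $x_j$'s to be zero. Hence
\[
M_\R=L_0\oplus\dots\oplus L_{k-1}\oplus L.
\]
For $k=n$ this says that $S(\rho)$ is tight. For any $k$, it implies that
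each $n$-cell $C\subset D$ of $S(\rho)$ has $\dim(C_j)=\dim(D_j)$ for $j<k$.

If some $D_j$ with $j<k$ is a point, then by \eqref{eq:degree} the resultant
$\Res_{\bA_D}$ involves at most $\bu_j$, which is condition \eqref{cond:one}.
Otherwise $I(b)\subset\{k,\dots,n\}$ for all $b\in\cB_D$, and condition
\eqref{cond:two} holds.
\end{proof}

The setting of the conjecture is that of a family $\bA$ which is essential in
the sense of \cite{Stu94}, and such that the differences of points within the
$\cA_i$'s generate $M$. For such a family $\Res_\bA=\pm\Elim_\bA$ by
\cite[Proposition 3.13]{DS15}, so Theorem~\ref{thm:main} and
Proposition~\ref{prop:exists} give the following.

\begin{corollary}
In this setting there are linear functions $\brho$ such that, for every
generic $\delta$,
\[
\Elim_\bA=\pm\frac{\det(\cH_{\bA,\brho})}{\det(\cE_{\bA,\brho})}.
\]
\end{corollary}

\end{document}
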